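\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Best finite approximations:\\ a short proof of the Berger--Xu theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Xu have determined the best approximations of a compactly
supported probability measure on the real line by measures with at
most $n$ atoms, for the L\'evy, Kantorovich, and Kolmogorov metrics,
with locations or weights either prescribed or free. A short,
self-contained proof of their results is given. The L\'evy and
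Kolmogorov metrics are treated together: A bound on the error is
equivalent to a chain of $2n$ inequalities, each of which bounds one
unknown by a non-decreasing function of the preceding one. Existence,
least error, and the set of minimizers are all read off this chain. As
an illustration, the best approximations of Benford's Law for both
metrics are found in a single calculation.
\end{abstract}

\noindent
{\bf Keywords.} Benford's Law, best finite approximation, L\'evy
distance, Kantorovich distance, Kolmogorov distance.

\noindent
{\bf MSC2010.} 60B10, 60E15, 62E15.

\section{Introduction}\label{sec1}

For a real number $b>1$, {\em Benford's Law\/} base $b$ is the
probability measure $\beta_b$ on $[1,b]$ with
$$
\beta_b([1,s])=\log_b s \quad \forall s\in[1,b]\, .
$$
It describes, approximately, the significands of many numerical data
sets \cite{BH}. No finite data set can follow $\beta_b$ exactly, and
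this raises the question of how close to $\beta_b$ a measure with $n$
atoms can be. Berger and Xu \cite{BX} answered the question for every
compactly supported probability measure $\mu$ in place of $\beta_b$.
They consider three metrics, and for each metric three problems: The
locations of the atoms are prescribed, or their weights are, or
neither. Their main results assert that all nine problems have
solutions, and give conditions for optimality. These conditions are
necessary and sufficient, except in the unconstrained Kantorovich
problem, where they are only necessary.

In \cite{BX}, the L\'evy and Kolmogorov theories are built
separately, each on its own family of auxiliary functions. The L\'evy
theory uses the invariance of the metric under inversion, and a
distance formula whose proof merges coincident atoms and distinguishes
three cases. The Kolmogorov theory needs a longer case analysis for
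prescribed weights, and its own existence argument for the
unconstrained problem. The sequel \cite{BX2} states extensions of the
L\'evy results and refers to the earlier work for proofs. No
independent proof in this generality seems to be available.

The present article replaces these arguments by one observation. List
the locations $x_j$ and the cumulative weights $P_j$ of an
approximation alternately,
$$
0=P_0,\ x_1,\ P_1,\ x_2,\ \ldots,\ x_n,\ P_n=1\, .
$$
Then the L\'evy or Kolmogorov error is at most $a$ precisely if
$$
x_j\le A_a(P_{j-1})\quad\mbox{and}\quad P_j\le B_a(x_j)
\quad\forall j=1,\ldots,n\, ,
$$
with two explicit non-decreasing functions $A_a$ and $B_a$. This holds
whether or not atoms coincide or weights vanish. The inequalities
define a closed set, so minimizers exist. Moreover, increasing an
unknown can only relax the next inequality, so each of the three
problems is solved by taking every free unknown as large as possible.
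The case analysis for Kolmogorov approximations with prescribed
weights is replaced by rounding the distribution function of $\mu$ to
the nearest $P_j$.

Several ingredients have precedents. The theorems themselves are due
to \cite{BX}, and so is the idea of iterating the map $T_a$ below. It
is also suggested there, in Remark 6.3(ii), that a one-parameter family
of L\'evy distances might unify the two theories. Fixing a tolerance
and proceeding greedily is standard when step functions are fitted to
finitely many points \cite{FV}. For finitely supported $\mu$ and the
Kolmogorov metric, a greedy method appears in \cite{CGW}, and the least
error for prescribed locations in \cite{CFW}. Midpoint quantiles are
known to minimize various integral distances between distribution
functions \cite{Ke,LB}. Finally, the Kantorovich part of \cite{BX} is
quoted from \cite{XB}; it is proved here by the classical median
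argument, for which no novelty is claimed. None of the results just
mentioned is used in the proofs.

Section \ref{sec2} fixes notation. Section \ref{sec3} contains the
main argument, deduces \cite[Thm.3.5, Prop.3.6, Thm.3.12]{BX}, and
applies it to $\beta_b$. Section \ref{sec4} proves
\cite[Prop.4.1]{BX}, and Section \ref{sec5} proves
\cite[Thm.5.1, 5.4, 5.6]{BX}. These seven statements are the main
results of \cite{BX}. Section \ref{sec6} comments on unbounded
supports.

\section{Probability metrics}\label{sec2}

Let $\I$ be a compact interval of length $\lambda(\I)>0$, and $\cP$ the
set of Borel probability measures on $\I$. The distribution function
of $\nu\in\cP$ is denoted $F_\nu$, and the left limit of a monotone
function $f$ at $t$ is denoted $f_-(t)$. For the measure $\mu\in\cP$
that is to be approximated, write $F=F_\mu$, with
$F(-\infty)=F_-(-\infty)=0$ and $F(+\infty)=F_-(+\infty)=1$, and let
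$$
F^{-1}(y)=\sup\{t\in\R:F(t)\le y\}\in[-\infty,+\infty]
\quad\forall y\in\R\, .
$$
This function is non-decreasing and right-continuous, maps $[0,1[$ into
$\I$, and equals $+\infty$ on $[1,+\infty[$. With
$F^{-1}_-:=(F^{-1})_-$, for all $t,y\in\R$,
\begin{equation}\label{inv}
t\le F^{-1}(y)\iff F_-(t)\le y\, ,\qquad
F^{-1}_-(y)\le t\iff y\le F(t)\, .
\end{equation}
Indeed, both sides of the first equivalence say that $F(s)\le y$ for
all $s<t$, and both sides of the second say that $F(s)\ge y$ for all
$s>t$.

Given $\e\ge0$, let $\rho_\e(\mu,\nu)$ be the infimum of all $a\ge0$
with
\begin{equation}\label{band}
F(t-\e a)-a\le F_\nu(t)\le F(t+\e a)+a\quad\forall t\in\R\, ;
\end{equation}
see \cite[Sec.4.2]{RKSF}. Written as $F\le F_\nu(\,\cdot+\e a)+a$ and
$F_\nu\le F(\,\cdot+\e a)+a$, these inequalities have right-hand sides
that are non-decreasing and right-continuous in $a$. Hence
$\rho_\e(\mu,\nu)\le a$ if and only if (\ref{band}) holds. In the
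normalization of \cite{BX}, the {\em L\'evy\/} and {\em Kolmogorov\/}
distances are
$$
d_{\sf L}=\omega\rho_1\quad\mbox{and}\quad d_{\sf K}=\rho_0\, ,
\quad\mbox{where }\ \omega=\max\{1,\lambda(\I)\}/\lambda(\I)\, ,
$$
and the {\em Kantorovich\/} distance $d_1$ is given by
\begin{equation}\label{kant}
\lambda(\I)\,d_1(\mu,\nu)=\int_\R|F-F_\nu|=\int_0^1|F^{-1}-F_\nu^{-1}|\, .
\end{equation}
Both integrals equal the area between the graphs of $F$ and $F_\nu$.

For $n\in\N$, let $\Xi_n=\{x\in\I^n:x_1\le\ldots\le x_n\}$, and let
$\Pi_n$ be the set of probability vectors in $\R^n$. For $x\in\Xi_n$
and $p\in\Pi_n$, put
$$
\delta_x^p=\sum\nolimits_{j=1}^np_j\delta_{x_j}\, ,\quad
P_j=p_1+\ldots+p_j\, ,\quad P_0=0\, ,\quad x_0=-\infty\, ,\quad
x_{n+1}=+\infty\, .
$$
Choosing $p$ is the same as choosing $0=P_0\le P_1\le\ldots\le P_n=1$.
The distribution function of $\delta_x^p$ equals $P_j$ on
$[x_j,x_{j+1}[$, and its inverse equals $x_j$ on $[P_{j-1},P_j[$. For a
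metric $d$, the {\em error\/} of $\delta_x^p$ is $d(\mu,\delta_x^p)$.
Call $\delta_x^p$ a {\em best $d$-approximation\/} of $\mu$ if it
minimizes the error over $\Xi_n\times\Pi_n$. Call it {\em best, given
$x$}, or {\em best, given $p$}, if it minimizes the error over
$\{x\}\times\Pi_n$ or $\Xi_n\times\{p\}$, respectively.

\section{L\'evy approximations}\label{sec3}

This section treats all distances $\rho_\e$ at once, including
$\rho_0$. Fix $\e\ge0$, and for $a\ge0$ define
$$
A_a(y)=F^{-1}(y+a)+\e a\, ,\quad B_a(t)=F(t+\e a)+a\, ,\quad
T_a=B_a\circ A_a\, .
$$
The functions $A_a$ and $B_a$ are non-decreasing and right-continuous.
Also, $B_a\ge0$ and $A_a(1)=+\infty$, hence $T_a(1)\ge1$, and
\begin{equation}\label{ends}
A_a(0)\ge\min\I\, ,\qquad B_a(\max\I)\ge1\, .
\end{equation}
The $n$-fold composition of $T_a$ with itself is denoted $T_a^{[n]}$.

\begin{lem}\label{lem}
Let $\mu\in\cP$, $x\in\Xi_n$, $p\in\Pi_n$, and $a\ge0$. The following
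are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\rho_\e(\mu,\delta_x^p)\le a$;
\item[{\rm(b)}] $x_j\le A_a(P_{j-1})$ and $P_j\le B_a(x_j)$ for every
  $j=1,\ldots,n$;
\item[{\rm(c)}] for every $j=0,\ldots,n$ with $x_j<x_{j+1}$,
$$
F_-(x_{j+1}-\e a)-a\le P_j\le F(x_j+\e a)+a\, ;
$$
\item[{\rm(d)}] for every $j=1,\ldots,n$ with $P_{j-1}<P_j$,
$$
F_-^{-1}(P_j-a)-\e a\le x_j\le F^{-1}(P_{j-1}+a)+\e a\, .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the distribution function of $\delta_x^p$. Whether or not
atoms coincide, $G_-(x_j)\le P_{j-1}$ and $P_j\le G(x_j)$. So (a)
implies, via (\ref{band}), that
$$
F_-(x_j-\e a)-a\le P_{j-1}\quad\mbox{and}\quad P_j\le F(x_j+\e a)+a
\quad\forall j=1,\ldots,n\, ,
$$
which is (b), by (\ref{inv}). The same inequalities, together with the
trivial ones $P_0\le a$ and $1-a\le P_n$, contain (c). If (c) holds and
$x_j\le t<x_{j+1}$, then $G(t)=P_j$ satisfies (\ref{band}) because $F$
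is non-decreasing. Thus (a), (b), and (c) are equivalent.

By (\ref{inv}), the conditions in (b) and (d) agree for each individual
$j$, so (b) implies (d). Conversely, assume (d) and delete all indices
with $p_j=0$. This changes neither $\delta_x^p$ nor the remaining
triples $(P_{j-1},x_j,P_j)$. The shortened vectors therefore satisfy
(b), and (a) follows.
\end{proof}

The three approximation problems now amount to eliminating from (b) the
weights, the locations, or both.

\begin{theorem}\label{main}
Let $\mu\in\cP$, $n\in\N$, and $\e\ge0$.
\begin{enumerate}
\item[{\rm(i)}] For each $x\in\Xi_n$, a best $\rho_\e$-approximation,
  given $x$, exists. Its error is the least $a\ge0$ for which
\begin{equation}\label{cx}
\begin{gathered}
F_-(x_1-\e a)\le a\, ,\qquad 1-F(x_n+\e a)\le a\, ,\\
F_-(x_{j+1}-\e a)-F(x_j+\e a)\le2a\quad\forall j=1,\ldots,n-1\, .
\end{gathered}
\end{equation}
\item[{\rm(ii)}] For each $p\in\Pi_n$, a best $\rho_\e$-approximation,
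  given $p$, exists. Its error is the least $a\ge0$ for which
\begin{equation}\label{cp}
P_j\le T_a(P_{j-1})\quad\forall j=1,\ldots,n\, .
\end{equation}
\item[{\rm(iii)}] A best $\rho_\e$-approximation exists. Its error is
  the least $a\ge0$ for which $T_a^{[n]}(0)\ge1$.
\end{enumerate}
In each problem, an admissible $\delta_x^p$ is best if and only if it
satisfies {\rm(c)}, or equivalently {\rm(d)}, with $a$ equal to the
respective least value.
\end{theorem}

\begin{proof}
Being non-decreasing and right-continuous, $A_a$ and $B_a$ are upper
semi-continuous. Hence (b) defines a closed subset of the compact set
$\Xi_n\times\Pi_n$ for every $a\ge 0$. In other words, the error is a lower
semi-continuous function of $(x,p)$, and so it attains its minimum in
each of the three problems. By Lemma \ref{lem}, that minimum is the
least $a$ for which (b) can be solved for the free unknowns, and the
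minimizers are as claimed. It remains to decide, for fixed $a\ge0$, when
(b) is solvable. The subscript $a$ is omitted.

(i) By (\ref{inv}), condition (\ref{cx}) says that $x_1\le A(0)$,
$1\le B(x_n)$, and $x_{j+1}\le A(B(x_j))$ for $1\le j<n$. This follows
from (b). Conversely, if it holds, put
$$
P_j=\min\{B(x_j),1\}\quad\forall j=1,\ldots,n\, .
$$
Then $0\le P_1\le\ldots\le P_n=1$, and (b) holds since $A(1)=+\infty$.

(ii) Clearly (b) implies (\ref{cp}). Conversely, if (\ref{cp}) holds,
put
$$
x_j=\min\{A(P_{j-1}),\max\I\}\quad\forall j=1,\ldots,n\, .
$$
By (\ref{ends}), $x\in\Xi_n$, and $B(x_j)$ either equals $T(P_{j-1})$ or
is at least $1$. Thus (b) holds.

(iii) By (ii), it suffices to decide when some $p$ satisfies
(\ref{cp}). If one does, then $1=P_n\le T^{[n]}(0)$ because $T$ is
non-decreasing. Conversely, if $T^{[n]}(0)\ge1$, put
$$
P_j=\min\{T^{[j]}(0),1\}\quad\forall j=1,\ldots,n\, .
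$$
Then $0\le P_1\le\ldots\le P_n=1$ since $T(0)\ge0$, and (\ref{cp})
holds since $T(1)\ge1$.
\end{proof}

For $\e=1$, Theorem \ref{main} is the L\'evy part of \cite{BX} in
different notation. To make the translation explicit, let $f=F$ and
$-\infty\le s\le t\le+\infty$, or let $f=F^{-1}$ and $0\le s\le t\le1$.
Following \cite{BX}, put
$$
\ell_{f,[s,t]}(z)=\inf\{a\ge0:f_-(t-a)-a\le z\le f(s+a)+a\}\, ,\quad
\ell^*_{f,[s,t]}=\inf_{z\in\R}\ell_{f,[s,t]}(z)\, ,
$$
and, with $\e=1$ in the definition of $T_a$,
\begin{align*}
{\sf L}^\bullet(x)&=\max\bigl\{\ell_{F,[-\infty,x_1]}(0),\,
\ell^*_{F,[x_1,x_2]},\ldots,\ell^*_{F,[x_{n-1},x_n]},\,
\ell_{F,[x_n,+\infty]}(1)\bigr\}\, ,\\
{\sf L}_\bullet(p)&=\max\nolimits_{j=1}^n\ell^*_{F^{-1},[P_{j-1},P_j]}\, ,
\qquad
{\sf L}_\bullet^{\bullet,n}=\min\{a\ge0:T_a^{[n]}(0)\ge1\}\, .
\end{align*}

\begin{cor}\label{levy}
Let $\mu\in\cP$ and $n\in\N$. Best $d_{\sf L}$-approximations of $\mu$
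exist given any $x\in\Xi_n$, given any $p\in\Pi_n$, and without
constraints. Their errors are $\omega{\sf L}^\bullet(x)$,
$\omega{\sf L}_\bullet(p)$, and $\omega{\sf L}_\bullet^{\bullet,n}$,
respectively. Consider the conditions
\begin{align}
x_j<x_{j+1}&\ \Longrightarrow\ \ell_{F,[x_j,x_{j+1}]}(P_j)\le a
&&\forall j=0,\ldots,n\, ,\label{Lx}\\
P_{j-1}<P_j&\ \Longrightarrow\ \ell_{F^{-1},[P_{j-1},P_j]}(x_j)\le a
&&\forall j=1,\ldots,n\, .\label{Lp}
\end{align}
Then $\delta_x^p$ is best, given $x$, if and only if {\rm(\ref{Lx})}
holds with $a={\sf L}^\bullet(x)$. It is best, given $p$, if and only
if {\rm(\ref{Lp})} holds with $a={\sf L}_\bullet(p)$. It is best if and
only if {\rm(\ref{Lx})}, or equivalently {\rm(\ref{Lp})}, holds with
$a={\sf L}_\bullet^{\bullet,n}$.
\end{cor}

\begin{proof}
The interval $[f_-(t-a)-a,\,f(s+a)+a]$ grows with $a$, and its
endpoints are right-continuous in $a$. The left one is never $+\infty$
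and the right one is never $-\infty$. Hence $\ell_{f,[s,t]}(z)\le a$
means that the interval contains $z$, and $\ell^*_{f,[s,t]}\le a$ means
that it is non-empty. With $\e=1$, therefore, (\ref{Lx}) is (c),
(\ref{Lp}) is (d), and ${\sf L}^\bullet(x)\le a$ is (\ref{cx}). Finally,
${\sf L}_\bullet(p)\le a$ means that
$F_-^{-1}(P_j-a)\le F^{-1}(P_{j-1}+a)+2a$ for all $j$. By (\ref{inv})
this is (\ref{cp}); when the right-hand side is $+\infty$, both
inequalities hold trivially. Now apply Theorem \ref{main}.
\end{proof}

For Benford's Law, with $\I=[1,b]$, the map $T_a$ is essentially affine
in the variable $b^y$. The cases $\e=1$ and $\e=0$ of the following
corollary give the best approximations found in
\cite[Cor.3.14, 5.9]{BX}; see also \cite[Sec.2]{BX2}.

\begin{cor}\label{benford}
Let $b>1$, $n\in\N$, and $\e\ge0$. The best $\rho_\e$-approximation
$\delta_x^p$ of $\beta_b$ is unique. Its error is the unique $a>0$ with
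$$
b^{2na}=\frac{b+c}{1+c}\, ,\quad\mbox{where }\ c=\frac{2\e a}{b^a-b^{-a}}\, ,
$$
and $b^{P_j}=(1+c)b^{2ja}-c$ and $x_j=b^{P_j-a}-\e a$ for all
$j=1,\ldots,n$.
\end{cor}

\begin{proof}
Let $\varphi_a(w)=b^{2a}w+2\e ab^a$. Then
$\min\{T_a(y),1\}=\min\{\log_b\varphi_a(b^y),1\}$ for all $y\ge0$, so
$T_a^{[n]}(0)\ge1$ if and only if $\varphi_a^{[n]}(1)\ge b$. As a
function of $a$, the number $\varphi_a^{[n]}(1)$ increases continuously
and strictly from $1$ to $+\infty$. Hence the least error is the unique
solution $a>0$ of $\varphi_a^{[n]}(1)=b$. For this $a$, condition
(\ref{cp}) reads $b^{P_j}\le\varphi_a(b^{P_{j-1}})$, and $P_0=0$,
$P_n=1$ force equality for every $j$. Since
$\varphi_a(w)+c=b^{2a}(w+c)$, the formulae for $a$ and $P_j$ follow.
Equality also gives $b^{P_j-a}=b^{P_{j-1}+a}+2\e a$. Thus
$0<P_{j-1}+a\le P_j-a<1$, and both bounds in (d) equal
$b^{P_j-a}-\e a$.
\end{proof}

\section{Kantorovich approximations}\label{sec4}

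For $d_1$, the error is a sum whose terms can be minimized one at a
time. Given $p\in\Pi_n$, let $m_j=\frac12(P_{j-1}+P_j)$, and define
$\xi(p)\in\Xi_n$ by
\begin{equation}\label{xi}
\xi(p)_j=\min\{F^{-1}(m_j),\max\I\}\quad\forall j=1,\ldots,n\, .
\end{equation}
The truncation at $\max\I$ matters only if $m_j=1$, in which case
$p_j=0$.

\begin{theorem}\label{thmW}
Let $\mu\in\cP$ and $n\in\N$.
\begin{enumerate}
\item[{\rm(i)}] For each $x\in\Xi_n$, a best $d_1$-approximation, given
  $x$, exists, and $\delta_x^p$ is one if and only if, for every
  $j=0,\ldots,n$ with $x_j<x_{j+1}$,
\begin{equation}\label{Wx}
F_-\bigl(\tfrac12(x_j+x_{j+1})\bigr)\le P_j\le
F\bigl(\tfrac12(x_j+x_{j+1})\bigr)\, .
\end{equation}
\item[{\rm(ii)}] For each $p\in\Pi_n$, a best $d_1$-approximation,
  given $p$, exists, and $\delta_x^p$ is one if and only if, for every
  $j=1,\ldots,n$ with $P_{j-1}<P_j$,
\begin{equation}\label{Wp}
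F^{-1}_-(m_j)\le x_j\le F^{-1}(m_j)\, .
\end{equation}
\item[{\rm(iii)}] A best $d_1$-approximation exists, and each one
  satisfies the conditions in both {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be bounded, non-decreasing, and right-continuous on
$]m-r,m+r[$, with $r>0$. For every $z\in\R$,
\begin{align*}
\int_{m-r}^{m+r}|f-z|
&=\int_0^r\bigl(|f(m+h)-z|+|z-f(m-h)|\bigr)\,{\rm d}h\\
&\ge\int_0^r\bigl(f(m+h)-f(m-h)\bigr)\,{\rm d}h\, ,
\end{align*}
with equality if and only if $f_-(m)\le z\le f(m)$. These $z$ are
therefore the minimizers of the left-hand side. By (\ref{kant}),
$$
\lambda(\I)\,d_1(\mu,\delta_x^p)
=\sum\nolimits_{j=0}^n\int_{x_j}^{x_{j+1}}|F-P_j|
=\sum\nolimits_{j=1}^n\int_{P_{j-1}}^{P_j}|F^{-1}-x_j|\, .
$$
In the first sum, the terms $j=0,n$ do not depend on $p$, and for them
(\ref{Wx}) is automatic. Any other term with $x_j<x_{j+1}$ is minimal
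exactly when (\ref{Wx}) holds, and the admissible choice
$P_j=F\bigl(\frac12(x_j+x_{j+1})\bigr)$ minimizes all of them at once.
This proves (i). The second sum and the choice $x=\xi(p)$ prove (ii) in
the same way. By dominated convergence in the first integral of
(\ref{kant}), the error is continuous on the compact set
$\Xi_n\times\Pi_n$. A minimizer thus exists, and it is best both given
$x$ and given $p$, which proves (iii).
\end{proof}

\section{Kolmogorov approximations}\label{sec5}

Theorem \ref{main} with $\e=0$ already solves the three problems for
$d_{\sf K}$. In \cite{BX}, however, the least error for prescribed
weights is identified as the error of the particular approximation
$\delta^p_{\xi(p)}$. This follows from a pointwise inequality.

\begin{lem}\label{round}
Let $\mu\in\cP$ and $p\in\Pi_n$. For all $x\in\Xi_n$ and $t\in\R$,
$$
\bigl|F(t)-F_{\delta^p_{\xi(p)}}(t)\bigr|
=\min\nolimits_{i=0}^n|F(t)-P_i|
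\le\bigl|F(t)-F_{\delta_x^p}(t)\bigr|\, .
$$
\end{lem}

\begin{proof}
Choose $j$ with $\xi(p)_j\le t<\xi(p)_{j+1}$, so that
$F_{\delta^p_{\xi(p)}}(t)=P_j$. By (\ref{xi}) and the definition of
$F^{-1}$, one has $F(t)\ge m_j$ if $j\ge1$, and $F(t)\le m_{j+1}$ if
$j<n$. Hence no $P_i$ is nearer to $F(t)$ than $P_j$. The inequality
holds because $F_{\delta_x^p}(t)$ is one of the $P_i$.
\end{proof}

As in \cite{BX}, let $S_a(y)=F\bigl(F^{-1}(y+a)\bigr)+a$, and
\begin{align*}
{\sf K}^\bullet(x)&=\max\Bigl\{F_-(x_1),\
\tfrac12\max\nolimits_{j=1}^{n-1}\bigl(F_-(x_{j+1})-F(x_j)\bigr),\
1-F(x_n)\Bigr\}\, ,\\
{\sf K}_\bullet(p)&=d_{\sf K}\bigl(\mu,\delta^p_{\xi(p)}\bigr)\, ,\qquad
{\sf K}_\bullet^{\bullet,n}=\min\{a\ge0:S_a^{[n]}(0)\ge1\}\, ;
\end{align*}
the middle term in ${\sf K}^\bullet(x)$ is absent if $n=1$.

\begin{theorem}\label{thmK}
Let $\mu\in\cP$ and $n\in\N$. Best $d_{\sf K}$-approximations of $\mu$
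exist given any $x\in\Xi_n$, given any $p\in\Pi_n$, and without
constraints. Their errors are ${\sf K}^\bullet(x)$,
${\sf K}_\bullet(p)$, and ${\sf K}_\bullet^{\bullet,n}$, respectively.
Consider the conditions
\begin{align}
x_j<x_{j+1}&\ \Longrightarrow\ F_-(x_{j+1})-a\le P_j\le F(x_j)+a
&&\forall j=0,\ldots,n\, ,\label{Kx}\\
P_{j-1}<P_j&\ \Longrightarrow\ F_-^{-1}(P_j-a)\le x_j\le F^{-1}(P_{j-1}+a)
&&\forall j=1,\ldots,n\, .\label{Kp}
\end{align}
Then $\delta_x^p$ is best, given $x$, if and only if {\rm(\ref{Kx})}
holds with $a={\sf K}^\bullet(x)$. It is best, given $p$, if and only
if {\rm(\ref{Kp})} holds with $a={\sf K}_\bullet(p)$. It is best if and
only if {\rm(\ref{Kx})}, or equivalently {\rm(\ref{Kp})}, holds with
$a={\sf K}_\bullet^{\bullet,n}$.
\end{theorem}

\begin{proof}
Take $\e=0$ in Theorem \ref{main}. Then $T_a=S_a$, condition (\ref{cx})
reads ${\sf K}^\bullet(x)\le a$, and (c), (d) become (\ref{Kx}),
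(\ref{Kp}). By Lemma \ref{round}, the least error, given $p$, is
${\sf K}_\bullet(p)$.
\end{proof}

\begin{rem}
Lemma \ref{round} also gives the formula
${\sf K}_\bullet(p)=\sup_{t\in\R}\min_{i=0}^n|F(t)-P_i|$. Since its
inequality can be integrated as well, it explains why the same
locations $\xi(p)$ are optimal for $d_{\sf K}$ and $d_1$, whatever
$\mu$ and $p$ may be.
\end{rem}

\section{Conclusion}\label{sec6}

The six L\'evy and Kolmogorov theorems of \cite{BX} rest on Lemma
\ref{lem}, the three truncated choices in the proof of Theorem
\ref{main}, and Lemma \ref{round}. The only topological tool is the
compactness of a subset of $\R^{2n}$. The examples of \cite{BX} and its
results on $L^r$-Kantorovich distances with $r>1$ are separate from
these theorems and have not been revisited here.

It is stated in \cite[Sec.6]{BX} and \cite[Sec.2]{BX2} that compact
support is not essential. The present proof adapts to this setting as
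well.

\begin{rem}
Theorem \ref{main} remains valid when the closed interval $\I$ is
unbounded. Lemma \ref{lem} and part (i) do not use boundedness. For
(ii) and (iii), given $a>0$, choose a compact interval
$J=[s,t]\subset\I$ with $F_-(s)\le a$ and $F(t)\ge1-a$. Then
(\ref{ends}) holds with $J$ in place of $\I$, for $a$ and every larger
tolerance. For these tolerances, the proof of Theorem \ref{main} shows
that the solvability criteria are unchanged, and that the atoms can be
placed in $J$. If the infimum of the errors is positive, take $a$ equal
to it; by compactness of $J$, the infimum is attained. The criteria are
monotone in $a$, so it is also the least $a$ that satisfies them. If
the infimum is $0$, then $\mu$ is a weak limit of measures with at most
$n$ atoms. Its support then has at most $n$ points, and the compact
case applies.
\end{rem}

\end{document}
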